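# All Equilibria of the LTE/Wi-Fi Coopetition Auction, and When the Equilibrium Is Unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Iosifidis, Huang, and Tassiulas proposed a second-price reverse auction in which an LTE provider obtains an unlicensed channel from one of $K$ Wi-Fi access point owners (APOs). The auction has positive allocative externalities. For identical APOs, they determined the form of the symmetric pure equilibria up to a threshold, whose uniqueness they assumed. We characterize all Bayesian Nash equilibria, including the asymmetric and mixed ones, for non-identical APOs and every reserve rate. For $K\ge3$, we need no equilibrium refinement. For identical APOs, we prove that the symmetric equilibrium is always unique, but that asymmetric equilibria can coexist with it. We then study uniqueness among all equilibria. For non-identical APOs, we give a sufficient hazard rate bound with the best possible constant. For identical APOs with an increasing hazard rate, we give a necessary and sufficient condition in one variable, which has a closed form under the uniform distribution. For general distributions, deciding whether there are several equilibria is NP-hard. Finally, the unimodality of the LTE provider's payoff, previously observed in simulation, fails at some LTE throughputs for every continuous density on a positive range of rates.

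## I. Introduction

### A. Motivations

An LTE network that enters an unlicensed channel interferes with the Wi-Fi network in that channel. In the auction of Yu *et al.* [1], the LTE provider avoids the interference by serving one APO's users in exchange for the exclusive use of its channel. If no APO agrees, the provider enters a random channel. Hence, each APO benefits when another APO cooperates.

The main result of [1] (Theorems 1–5 there) is that all symmetric pure equilibria have the same form: low types bid truthfully, intermediate types bid the reserve rate, and types above a threshold decline. The uniqueness of this threshold is Assumption 1 of [1], which is proved there for two APOs with uniform types.

This does not yet tell the provider what will happen in the auction. Since the APOs can free-ride, one of them may cooperate often precisely because the others rarely do. We therefore ask two questions: (1) *What are all the equilibria of the auction?* (2) *When is there only one?*

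### B. Contributions

Our results are as follows.

- *Characterization of all equilibria:* We remove the restrictions to symmetric strategies, pure strategies, and identical APOs (Theorem 1). We also show that Assumption 1 of [1] always holds (Theorem 2).
- *Sharp condition for non-identical APOs:* A bound on the hazard rates guarantees uniqueness among all equilibria. Its constant is optimal for every $K$ (Theorem 3).
- *Exact condition for identical APOs:* Under a condition weaker than an increasing hazard rate, an equilibrium has at most two thresholds, and an inequality in one variable is equivalent to uniqueness (Theorem 4). Without the condition, the problem is NP-hard (Theorem 5).
- *Shape of the provider's payoff:* We disprove the unimodality on which the reserve rate search in [1] relies (Theorem 6).

### C. Related Work

Jehiel and Moldovanu [2] identified the pooling at the reserve price that positive externalities cause in second-price auctions. Bagwell *et al.* [3] analyzed a related first-price auction with two bidders. Yu *et al.* [1] treated any number of identical bidders, and left non-identical distributions for future work.

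Blume and Heidhues [4] found all equilibria of the second-price auction without externalities for three or more bidders. Our leader profiles are the counterparts of their non-truthful equilibria, and the use of a third bidder to force truthful bids is due to them. In their model, any effective reserve price yields uniqueness. We show that this fails under externalities.

Tan and Yilankaya [5] studied threshold equilibria of second-price auctions with participation costs, and gave sufficient conditions for uniqueness and for multiplicity. We follow them in seeking asymmetric equilibria with two thresholds. Our equilibrium equations differ from theirs because of the externality and the ties at the reserve rate. The monotonicity argument for Theorem 3 is in the spirit of Rosen [6]. Gilboa and Zemel [7] showed that deciding uniqueness is hard for general finite games, whereas Theorem 5 concerns one fixed auction format with i.i.d. types.

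## II. System Model

### A. Basic Settings

There are $K\ge2$ APOs. The type $r_k$ of APO $k$ is its throughput without interference, and is its private information. The types are independent. Type $r_k$ has CDF $F_k$ and a positive density $f_k$ on $[r_{\min},r_{\max}]$, where $0\le r_{\min}<r_{\max}$. We write $S_k=1-F_k$, and denote the hazard rate by $\lambda_k=f_k/S_k$, which is zero below $r_{\min}$.

Interference multiplies APO $k$'s rate by $\eta_k\in(0,1)$, and we define
$$\kappa_k\triangleq(1-\eta_k)/K.$$
The APOs are *identical* if $F_k$ and $\eta_k$ do not depend on $k$. This is the model of [1], and in this case we drop the index.

### B. Auction and Payoffs

In Stage I, the provider announces a reserve rate $C>0$. (For $C=0$, all APOs decline.) In Stage II, APO $k$ submits $b_k\in[0,C]\cup\{\mathrm N\}$. The bid $\mathrm N$ means declining, and counts as $+\infty$ in comparisons. Let $B_k\triangleq\min_{j\ne k}b_j$.

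If some bid is a number, a lowest bidder $k$ is chosen uniformly at random and receives the rate $\min\{C,B_k\}$. Otherwise, the provider enters a uniformly random channel. After subtracting the constant $r_k$, APO $k$'s payoff is
$$
\begin{cases}\min\{C,B_k\}-r_k,&\text{if APO }k\text{ wins},\\ 0,&\text{if another APO wins},\\ -\kappa_kr_k,&\text{if all APOs bid N}.\end{cases}\tag{1}
$$
If there is a winner, the provider obtains its throughput $R_{\rm LTE}$ minus the winner's rate. Otherwise, it obtains $\delta R_{\rm LTE}$, where $\delta\in(0,1)$.

## III. Stage II: APOs' Equilibrium Bidding Strategies

In this section, we describe all equilibria under a given $C$. All proofs are in the appendix.

### A. Definition of Bayesian Nash Equilibrium

A strategy assigns a distribution of bids to each type, and the APOs randomize independently.

**Definition 1.** A strategy profile is a *Bayesian Nash equilibrium* (BNE) if, with probability one, each APO's bid maximizes its expected payoff given its type.

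We identify profiles that agree almost surely, and use two conventions.

(a) If $C\le r_{\min}$ and only one APO ever submits a number, that number does not affect the outcome. We normalize it to $C$.

(b) Only when $K=2$, we restrict attention to BNEs in which every type below $C$ bids its type, which is weakly dominant.

Without (b), the two-bidder auction has additional dominated equilibria, as it does without externalities. For example, the types in an interval $(\alpha,\beta)$ with $r_{\min}<\alpha<\beta<C$ could bid $\alpha$ for APO 1 and $\beta$ for APO 2.

### B. Threshold Equilibria

Let $C<r_{\max}$. In the *threshold strategy* with threshold $t_k\ge C$, APO $k$ bids $r_k$ if $r_k<C$, bids $C$ if $C<r_k<t_k$, and bids $\mathrm N$ if $r_k>t_k$. The threshold may lie outside the range of types. A BNE in such strategies is a *threshold equilibrium*.

For $\boldsymbol q\in[0,1]^{K-1}$, we define
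$$\Gamma(\boldsymbol q)\triangleq\frac{\prod_jq_j}{\int_0^1\prod_j\big(q_j+(1-q_j)z\big)\,dz}.\tag{2}$$
If all $q_j>0$ and $y_j=1/q_j$, then
$$\frac1{\Gamma(\boldsymbol q)}=I(\boldsymbol y)\triangleq\int_0^1\prod_j(1-z+zy_j)\,dz.\tag{3}$$
Hence, $\Gamma$ is continuous, symmetric, and non-decreasing, with values in $[0,1]$. For $v\in[0,1]$, we define the non-increasing function
$$Q_k(v)\triangleq\frac{S_k\big(C/(1-\kappa_kv)\big)}{S_k(C)}.\tag{4}$$

**Lemma 1.** *The threshold equilibria correspond one-to-one, through $t_k=C/(1-\kappa_kv_k)$, to the solutions $\boldsymbol v\in[0,1]^K$ of*
$$v_k=\Gamma\big((Q_j(v_j))_{j\ne k}\big),\qquad k=1,\dots,K.\tag{5}$$
*At least one solution exists.*

### C. All Equilibria

Let $C>r_{\min}$. A *leader profile* has a leader $\ell$ and a level $\theta\in[r_{\min},\min\{C,r_{\max}\})$, and the APOs bid as follows.

- Every APO with a type below $\theta$ bids its type.
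- The leader bids $\theta$ when its type is above $\theta$. If $\theta=r_{\min}$, it may use any bids in $[0,r_{\min}]$.
- Every other APO with a type above $\theta$ bids at least $r_{\max}$. If $C<r_{\max}$, this means bidding $\mathrm N$.

**Theorem 1.** *For $K\ge3$, the BNEs are exactly the following.*

1. *When $C\in(0,r_{\min}]$: the threshold equilibria.*
2. *When $C\in(r_{\min},r_{\max})$: the threshold equilibria, and the leader profiles with $C\ge(1-\kappa_\ell)r_{\max}$.*
3. *When $C\in[r_{\max},\infty)$: truthful bidding, and all leader profiles.*

*For $K=2$, the same list holds with the leader profiles removed.*

In particular, if $C<(1-\kappa_k)r_{\max}$ for all $k$, every BNE is pure and has the form found in [1], with one threshold per APO.

### D. The Symmetric Equilibrium

**Theorem 2.** *For identical APOs, there is exactly one symmetric BNE. When $C<r_{\max}$, its threshold $t^*$ is the unique solution in $(C,r_{\max})$ of*
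$$\Big(1-\frac Ct\Big)\sum_{j=0}^{K-1}\Big(\frac{S(C)}{S(t)}\Big)^j=1-\eta.\tag{6}$$
*Assumption 1 of [1] holds for every $F$ and every $K$.*

Hence, the Stage I analysis of [1] no longer needs that assumption. We write $v^*\triangleq(1-C/t^*)/\kappa$.

## IV. Stage II: Uniqueness Among All Equilibria

In this section, we assume $C<r_{\max}$. Uniqueness cannot hold for all such $C$. If $(1-\kappa)r_{\max}\le C$ and the APOs are identical, then $Q(1)=0$, and $(1,0,\dots,0)$ solves (5). In this equilibrium, one APO never declines and the others free-ride.

### A. Non-Identical APOs

**Theorem 3.** *Suppose that, for every $k$, we have $C<(1-\kappa_k)r_{\max}$ and*
$$\frac{r(r-C)}{C}\,\lambda_k(r)\le1\quad\text{for almost all }r\in\Big(C,\frac{C}{1-\kappa_k}\Big).\tag{7}$$
*Then the BNE is unique. For every $K$, $C$, $\eta$, and $\epsilon>0$, this statement becomes false if the constant $1$ is replaced by $1+\epsilon$, even for identical APOs.*

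For example, fix a bounded density and a reserve rate $C<r_{\max}$. The interval in (7) shrinks as $K$ grows, so the BNE is unique for all sufficiently large $K$.

### B. Identical APOs with a Monotone Hazard Rate

Suppose that $K-1$ identical APOs use the threshold $C/(1-\kappa w)$. The best response of the remaining APO, and then the best response of one of the $K-1$ APOs, are described by
$$\Lambda(w)\triangleq\Gamma\big(Q(w),\dots,Q(w)\big),\qquad \Phi(w)\triangleq\Gamma\big(Q(\Lambda(w)),Q(w),\dots,Q(w)\big).\tag{8}$$
The function $\Lambda$ is non-increasing, and $\Lambda(v^*)=\Phi(v^*)=v^*$.

**Lemma 2.** *If $\Phi(w)\le w$ for some $w\in[0,v^*)$, there is an asymmetric threshold equilibrium in which $K-1$ APOs share the lower threshold.*

For a large class of distributions, the converse holds in a strong form: if there is no equilibrium of this kind, there is no asymmetric equilibrium at all.

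**Theorem 4.** *Suppose that the APOs are identical and $r^2\lambda(r)$ is non-decreasing on $[r_{\min},r_{\max})$. Then:*

1. *Every solution of (5) has at most two distinct entries.*
2. *The BNE is unique if and only if*
$$\Phi(w)>w\quad\text{for all }w\in[0,v^*).\tag{9}$$

The hypothesis holds whenever the hazard rate is increasing. It covers the uniform and truncated normal distributions used in [1].

**Corollary 1.** *For identical APOs with uniform types, the BNE is unique if and only if*
$$C\le(1-\kappa)r_{\min}\qquad\text{or}\qquad C+\max\{C,r_{\min}\}<2(1-\kappa)r_{\max}.$$

### C. Identical APOs with a General Distribution

One would like to remove the hazard rate hypothesis from Theorem 4. The next theorem shows that both of its conclusions then fail, and that no polynomial-time test can replace (9) unless P = NP.

**Theorem 5.** *Consider identical APOs with $\eta=1/2$. Given $K$ in unary, a rational $C$, and a positive piecewise constant density with rational data, it is NP-hard to decide whether there is more than one BNE. Moreover, for every $K\ge3$, there is an instance that has asymmetric BNEs, each of which has $K$ distinct thresholds.*

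## V. Stage I: LTE Provider's Reserve Rate

Let identical APOs play the symmetric equilibrium. We define $V\triangleq(1-\delta)R_{\rm LTE}$, and denote the second-lowest type by $r_{(2)}$. For $C<r_{\max}$, there is a winner exactly when some type is below $t^*$, and the winner receives $\min\{C,r_{(2)}\}$. Hence, the provider's expected payoff is
$$\bar\Pi(C)=\delta R_{\rm LTE}+(V-C)\big(1-S(t^*)^K\big)+\mathbb E\big[(C-r_{(2)})^+\big].\tag{10}$$

Based on simulation, Observation 1 of [1] states that $\bar\Pi$ is strictly unimodal on $((1-\kappa)r_{\min},r_{\max}]$. This is used there to justify a Golden Section search.

**Theorem 6.** *Let $r_{\min}>0$, and let $f$ be continuous on $[r_{\min},r_{\max}]$. For every $K$, $\eta$, and $\delta$, there is a nonempty open interval of values of $R_{\rm LTE}$ for which $C=r_{\min}$ is a strict local minimum of $\bar\Pi$. For these values, $\bar\Pi$ is not unimodal.*

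Intuitively, once $C$ exceeds $r_{\min}$, some rivals bid below $C$. An APO that bids $C$ is then less likely to win a tie that it would rather lose. As a result, the threshold responds more strongly to $C$, and the slope of $\bar\Pi$ jumps upward.

## VI. Numerical Results

We evaluate the results for the parameters of [1]: types in $[50,200]$ Mbps, $\eta=0.3$, and $\delta=0.4$.

*1) Uniqueness:* Let $K=4$. For uniform types, the BNE is unique exactly when $C<165$ Mbps. For the truncated normal distribution with parameters $(125,2500)$, the left side of (7) is at most $\kappa r\lambda(r)/(1-\kappa)$ evaluated at $r=C/(1-\kappa)$. This bound increases with $r$ and is about $0.93$ at $r=150$. Hence, the BNE is unique for all $C\le123.75$ Mbps.

*2) Reserve rate:* Let $K=2$ and the types be uniform. At $C=50$ Mbps, we have $t^*\approx73.55$ Mbps. The interval in Theorem 6 is approximately $(114.2,116.8)$ Mbps, which is narrow enough to be missed in simulation.

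## VII. Conclusion

We characterized the equilibria of the coopetition auction for non-identical APOs and all reserve rates. For identical APOs, the symmetric equilibrium is always unique. Uniqueness among all equilibria has an exact test under a monotone hazard rate, and is hard to decide in general. For non-identical APOs, our condition has the optimal constant but is only sufficient. An exact condition for non-identical APOs with monotone hazard rates remains open.

## Appendix

### A. Preliminary Lemma

**Lemma 3.** *For a type below $C$, bidding the type is weakly dominant. For a type above $C$, the bid $C$ is at least as good as every lower bid. In every BNE and for every $k$,*
$$\Pr(b_k\le B_k<r_k,\ b_k<C)=0,\qquad \Pr(r_k<B_k\le b_k,\ r_k<C)=0.\tag{11}$$

*Proof.* Fix the other APOs' bids, and compare $b_k$ with $b^\circ=\min\{r_k,C\}$.

*Case A: $b_k<b^\circ$.* The payoffs can differ only if $b_k\le B_k\le b^\circ$. In this case, winning pays $B_k\le r_k$, and $b_k$ wins with a strictly larger probability than $b^\circ$. Hence, $b_k$ is never better, and it is strictly worse when $b_k\le B_k<r_k$.

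*Case B: $r_k<C$ and $b_k>r_k$.* The payoffs can differ only if $r_k<B_k\le b_k$. In this case, $b^\circ$ earns $\min\{C,B_k\}-r_k>0$, and $b_k$ earns at most half of this amount.

Since $(r_k,b_k)$ is independent of the other bids, optimality and Fubini's theorem give (11). ∎

### B. Proof of Lemma 1

Consider any profile in which the types below $C$ bid truthfully and the types above $C$ bid $C$ or $\mathrm N$. Let $q_j=\Pr(b_j=\mathrm N)/S_j(C)$.

An APO that ties with $n$ others wins with probability $1/(n+1)=\int_0^1z^n\,dz$. Hence, for APO $k$ with type $r>C$, the payoff of $C$ minus the payoff of $\mathrm N$ is $\prod_{j\ne k}S_j(C)>0$ times
$$(C-r)\int_0^1\prod_{j\ne k}\big(q_j+(1-q_j)z\big)dz+\kappa_kr\prod_{j\ne k}q_j .$$
This has the sign of $C-(1-\kappa_kv_k)r$, where $v_k=\Gamma(\boldsymbol q_{-k})$.

By Lemma 3, the profile is a BNE if and only if each APO $k$ uses the threshold $C/(1-\kappa_kv_k)$. In that case $q_k=Q_k(v_k)$, so (5) holds. Conversely, a solution of (5) defines such a profile. The correspondence is one-to-one because the profile determines $\boldsymbol q$, and hence $\boldsymbol v$. A solution exists by Brouwer's fixed point theorem. ∎

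### C. Proof of Theorem 1

**Part I: $C\le r_{\min}$.** Suppose that two APOs submit numbers with positive probability, and that some APO bids below $C$ with positive probability. Then, with positive probability, a lowest bidder $k$ has $b_k<C$ and $b_k\le B_k\le C<r_k$. This contradicts (11).

Hence, either all bids lie in $\{C,\mathrm N\}$, or only one APO submits numbers. In the latter case, raising those numbers to $C$ preserves the equilibrium. That APO's payoff does not change. For the other APOs, the payoff of $\mathrm N$ does not change, and the payoff of their best numerical bid $C$ does not increase. In both cases, Appendix B applies.

**Part II: Necessity when $C>r_{\min}$ and $K\ge3$.** Fix a BNE, and let
$$\theta=\min\big\{C,\ r_{\max},\ \min\nolimits_k\operatorname{ess\,sup}b_k\big\}.$$
Every APO bids above any given number smaller than $\theta$ with positive probability.

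**Step 1:** Every nonempty open interval $J\subset(r_{\min},\theta)$ receives a bid with positive probability.

Suppose not. Then every APO with a type in $J$ bids below $J$ or above $J$. Since $K\ge3$, two APOs use the same side with positive probability. Hence, with positive probability, these two APOs have types in $J$ and bid on that side, while all other APOs bid above $J$.

On this event, name the two APOs $k$ and $l$ so that $b_l$ is at least as close to $J$ as $b_k$. If they bid below $J$, then $b_k\le b_l=B_k<r_k<C$. If they bid above $J$, then $r_k<B_k\le b_l\le b_k$ and $r_k<C$. Both cases contradict (11).

**Step 2:** Almost surely, the open interval between $r_k$ and $b_k$ does not meet $(r_{\min},\theta)$.

Suppose not. By considering rational endpoints, we find a fixed open interval $J$, with closure in $(r_{\min},\theta)$, that lies between $r_k$ and $b_k$ with positive probability. Then no APO $j\ne k$ bids in $J$ with positive probability. Otherwise, since the remaining APOs can all bid above $J$, we would have $\Pr(B_k\in J)>0$, which contradicts (11).

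Now fix $j\ne k$. Its types in $J$ bid outside $J$. Hence, some open interval $J'\subset J$ lies between $r_j$ and $b_j$ with positive probability. By the same argument, APO $k$ does not bid in $J'$. Thus no APO bids in $J'$, which contradicts Step 1.

Consequently, if $\theta>r_{\min}$, the types below $\theta$ bid truthfully and the types above $\theta$ bid at least $\theta$.

**Step 3:** We distinguish three cases.

*Case A: $\theta=\min\{C,r_{\max}\}$.* If $C\ge r_{\max}$, all APOs bid truthfully. Otherwise, Appendix B applies.

In the other two cases, some APO $\ell$ has $b_\ell\le\theta<C$ almost surely.

*Case B: $r_{\min}<\theta<\min\{C,r_{\max}\}$.* APO $\ell$ bids $\theta$ whenever $r_\ell>\theta$. Suppose that $\Pr(r_j>\theta,\ b_j<r_{\max})>0$ for some $j\ne\ell$. Then, with positive probability, all types exceed $\theta$ and $b_j<r_\ell$. This gives $b_\ell\le B_\ell<r_\ell$, which contradicts (11).

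*Case C: $\theta\le r_{\min}$.* Suppose that $\Pr(b_j<r_{\max})>0$ for some $j\ne\ell$. Then $b_j<r_\ell$ with positive probability. On this event, either $b_\ell\le B_\ell<r_\ell$, or a lowest bidder $k\ne\ell$ has $b_k\le B_k\le b_\ell<r_k$. Both contradict (11).

Hence, Cases B and C give leader profiles with level $\max\{\theta,r_{\min}\}$. If $C<r_{\max}$, a leader with type $r$ above the level wins exactly when all others decline, which has positive probability. It then receives $C$, whereas declining would give it $(1-\kappa_\ell)r$. Therefore, $C\ge(1-\kappa_\ell)r_{\max}$.

**Part III: Sufficiency.** Truthful bidding is a BNE for $C\ge r_{\max}$ by Lemma 3. Consider a leader profile with $C\ge(1-\kappa_\ell)r_{\max}$. The types below $\theta$ use dominant bids. A non-leader with a type above $\theta$ always faces a bid of at most $\theta$, so losing is optimal.

A leader with type $r>\theta$ almost surely faces one of three situations. If $B_\ell<\theta$, it loses, and winning would pay less than $r$. If $r_{\max}\le B_\ell\le C$, it wins at least $r$. If $B_\ell=\mathrm N$, it wins $C\ge(1-\kappa_\ell)r$. Its bid is optimal in each situation.

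**Part IV: $K=2$ and $C>r_{\min}$.** The types below $C$ bid truthfully by convention (b). Hence, for every $b<C$, each APO bids in $(b,C)$ with positive probability when $C<r_{\max}$. By (11), the types above $C$ bid $C$ or $\mathrm N$, and Appendix B applies. When $C\ge r_{\max}$, almost all types are below $C$. ∎

### D. Proofs of Theorem 2 and Lemma 2

Leader profiles are asymmetric, so Theorem 1 settles the case $C\ge r_{\max}$. Let $C<r_{\max}$. A symmetric solution of (5) has $v>0$ and $Q(v)>0$, because $Q(v)=0$ implies $v=0$, and $v=0$ implies $Q(v)=1$ and $\Gamma=1$. Hence, its threshold lies in $(C,r_{\max})$.

Since $I(y,\dots,y)=\frac1K\sum_{j=0}^{K-1}y^j$, equation (5) becomes (6). The left side of (6) is continuous and strictly increasing from $0$ to $\infty$ on $(C,r_{\max})$. Hence, there is exactly one solution.

Assumption 1 of [1] asserts the uniqueness of the roots in Lemmas 1 and 2 of [1]. Both of those equations can be written as
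$$(C-t)\sum_{n=0}^{K-1}\binom{K-1}{n}\frac{(S(C)-S(t))^nS(t)^{K-1-n}}{n+1}+\kappa tS(t)^{K-1}=0 .$$
The sum equals $\frac1K\sum_{j=0}^{K-1}S(C)^jS(t)^{K-1-j}$, so this equation is equivalent to (6). This proves Theorem 2.

For Lemma 2, note that $\Phi$ is continuous and $\Phi(0)\ge0$. Hence, it has a fixed point $w'\in[0,w]$. The vector $(\Lambda(w'),w',\dots,w')$ solves (5), and $\Lambda(w')\ge v^*>w'$. ∎

### E. Proof of Theorem 3

**Part I: Uniqueness.** By Theorem 1, it suffices to consider (5). Each $Q_k$ is positive on $[0,1]$, so every solution has positive entries. With $r=C/(1-\kappa_kv)$, we have, almost everywhere,
$$-\frac{d\ln Q_k}{dv}=\frac{\kappa_kr^2\lambda_k(r)}{C},\qquad-\frac{d\ln Q_k}{d\ln v}=\frac{r(r-C)\lambda_k(r)}{C}.\tag{12}$$
Hence, (7) implies that $vQ_k(v)$ is non-decreasing.

We define
$$\Psi(\boldsymbol\xi)=\sum_{\emptyset\ne A\subseteq\{1,\dots,K\}}\exp\Big(\sum_{j\in A}\xi_j\Big)\int_0^1z^{|A|-1}(1-z)^{K-|A|}dz .$$
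All terms are convex, and the terms with $|A|=1$ make $\Psi$ strictly convex. For a solution $\boldsymbol v$, let $y_k=e^{\xi_k}=1/Q_k(v_k)$. Expanding the product in (3) gives
$$\partial_k\Psi(\boldsymbol\xi)=y_kI(\boldsymbol y_{-k})=\frac1{v_kQ_k(v_k)}.$$

Consider a second solution $\boldsymbol v'$. If $\xi_k>\xi_k'$, then $v_k>v_k'$, and so $\partial_k\Psi(\boldsymbol\xi)\le\partial_k\Psi(\boldsymbol\xi')$. The same holds with the two solutions exchanged. Therefore,
$$\big(\nabla\Psi(\boldsymbol\xi)-\nabla\Psi(\boldsymbol\xi')\big)\cdot(\boldsymbol\xi-\boldsymbol\xi')\le0.$$
Strict convexity gives $\boldsymbol\xi=\boldsymbol\xi'$, and (5) gives $\boldsymbol v=\boldsymbol v'$.

**Part II: Sharpness.** For a small $v_0>0$, let $r_{\min}=C/(1-\kappa v_0)$. Define $S$ on $[C,C/(1-\kappa)]$ through (4) by
$$Q(v)=\min\{1,(v_0/v)^{1+\epsilon}\},$$
and extend it linearly to zero at some $r_{\max}>C/(1-\kappa)$. By (12), condition (7) holds with the constant $1+\epsilon$.

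We have $v_0<v^*<1$. Moreover, $Q(v^*)\to0$ as $v_0\to0$. Otherwise, $v^*=\Lambda(v^*)$ would be bounded away from zero along a subsequence, and the formula for $Q$ would give a contradiction. Let
$$y=\frac1{Q(v^*)},\qquad \nu=\frac{\sum_{j=0}^{K-1}jy^j}{\sum_{j=0}^{K-1}y^j},\qquad \sigma=\frac{(1+\epsilon)\nu}{K-1}.\tag{13}$$
Then $\sigma>1$ for small $v_0$.

At the symmetric solution, the right side of (5) has the derivative $-\sigma$ in each $v_j$, $j\ne k$. Hence,
$$\Phi'(v^*)-1=(K-1)\sigma^2-(K-2)\sigma-1=(\sigma-1)\big((K-1)\sigma+1\big)>0 .$$
Thus $\Phi(w)<w$ for $w$ slightly below $v^*$, and Lemma 2 gives a second BNE. ∎

### F. Proof of Theorem 4

We first prove an inequality for $I$ that does not involve the distribution.

**Lemma 4.** *Let $K\ge3$. Fix $y_0\ge1$ and $K-3$ further numbers that are at least $1$. Let $H(Y,T)$ be the value of $I$ at $Y$, $T$, and these $K-3$ numbers. Define*
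$$D(Y,T)=\frac{1/H(y_0,T)-1/H(Y,T)}{\ln(Y/y_0)}.$$
*If $H(Y',T')=H(Y,T)$, $Y'>Y>y_0$, and $T'\ge y_0$, then $D(Y',T')>D(Y,T)$.*

*Proof.* Let $P(z)$ be the product of the $K-3$ fixed factors in (3), and let $\mu_i=\int_0^1z^i(1-z)^{2-i}P(z)\,dz$ for $i=0,1,2$. Since $P$ is non-decreasing, $\mu_0\le\mu_2$. Together with the Cauchy–Schwarz inequality, this gives $0<\Delta<\mu_2^2$ for $\Delta=\mu_0\mu_2-\mu_1^2$. We have
$$\mu_2H(Y,T)=(\mu_1+\mu_2Y)(\mu_1+\mu_2T)+\Delta .$$

Let $(u,T(u))$, $y_0\le u\le Y'$, be the level curve of $H$ through the two given points. On this curve, $T(u)\ge T'\ge1$, and
$$E\triangleq(\mu_1+\mu_2y_0)(\mu_1+\mu_2u)(\mu_1+\mu_2T(u))$$
is constant. We compute
$$\varphi(u)\triangleq\frac1{H(y_0,T(u))}=\frac{\mu_2(\mu_1+\mu_2u)}{E+\Delta(\mu_1+\mu_2u)},\qquad \frac{d\varphi}{d\ln u}=\frac{\mu_2^2Eu}{(E+\Delta\mu_1+\Delta\mu_2u)^2}.$$
The last expression is strictly increasing in $u$, because $E\ge\mu_2^3u>\Delta\mu_2u$. Hence, $\varphi$ is strictly convex in $\ln u$. Since $\varphi(y_0)=1/H(Y,T)$, the quantity $D(u,T(u))$ is the slope of its chord from $\ln y_0$ to $\ln u$. This slope is strictly increasing. ∎

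We now prove the theorem. By (12), the function $\xi(v)\triangleq-\ln Q(v)$ is convex, where we allow the value $+\infty$. For a solution of (5) with all $Q(v_k)>0$, let $y_k=e^{\xi(v_k)}$. Since $v_k=1/I(\boldsymbol y_{-k})$, we have $v_i>v_j$ if and only if $y_i>y_j$.

**Part I: At most two entries.** If $Q(v_k)=0$ for some $k$, all other entries are zero. Otherwise, suppose that $v_1>v_2>v_3$. We apply Lemma 4 with $y_0=y_3$, the fixed numbers $y_4,\dots,y_K$, and the points $(Y,T)=(y_2,y_1)$ and $(Y',T')=(y_1,y_2)$. This gives
$$\frac{v_1-v_3}{\xi(v_1)-\xi(v_3)}>\frac{v_2-v_3}{\xi(v_2)-\xi(v_3)},$$
which contradicts the convexity of $\xi$.

**Part II: The test.** If (9) fails, Lemma 2 gives a second BNE. Suppose that (9) holds. Since $\Lambda(0)=1$ and $\Phi(0)>0$, we have $Q(1)>0$, *i.e.*, $C<(1-\kappa)r_{\max}$. Hence, every BNE is a threshold equilibrium.

Suppose that (5) has an asymmetric solution. Order it as $v_1\ge\dots\ge v_K$, and let $w=v_K$ and $y_0=y_K$. By monotonicity, $\Lambda(w)\ge v_1>w$, so $w<v^*$.

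Start from the list $(y_1,\dots,y_{K-1})$, at which $I=1/w$. For $j=2,\dots,K-1$ in turn, lower the $j$-th entry to $y_0$, and raise the first entry so that $I$ is unchanged. By Lemma 4, no step decreases
$$\frac{1/I(y_0,\text{ entries }2,\dots,K-1)-w}{\ln(\text{first entry}/y_0)} .$$
For $K=2$, no step is needed. The final list is $(\hat Y,y_0,\dots,y_0)$ for some $\hat Y>y_0$. Using the convexity of $\xi$ for the second inequality, we obtain
$$\frac{\Lambda(w)-w}{\ln(\hat Y/y_0)}\ \ge\ \frac{v_1-w}{\xi(v_1)-\xi(w)}\ \ge\ \frac{\Lambda(w)-w}{\xi(\Lambda(w))-\xi(w)} .$$
Hence, $Q(\Lambda(w))\le1/\hat Y$. It follows that $\Phi(w)\le1/I(\hat Y,y_0,\dots,y_0)=w$, which contradicts (9). ∎

### G. Proof of Corollary 1

If $C\le(1-\kappa)r_{\min}$, then $Q\equiv1$ and the BNE is unique. If $C\ge(1-\kappa)r_{\max}$, both stated conditions fail, and $(1,0,\dots,0)$ is an asymmetric solution of (5).

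In the remaining range, let $r_0=\max\{C,r_{\min}\}$ and
$$s=\frac{r_0-C}{r_{\max}-C},\qquad\alpha=\frac{\kappa r_{\max}}{r_{\max}-C}<1,\qquad\beta=\frac{\kappa C(r_{\max}-r_0)}{(r_{\max}-C)^2}.$$
The second stated condition is equivalent to $\alpha<1-s/2$. For $v\in(0,1]$, substitution in (4) gives
$$x(v)\triangleq\frac1{Q(v)}-1=\max\Big\{0,\ \frac{\beta}{1/v-\alpha}-s\Big\}.$$

Suppose that a solution has $x_i>x_j$, where $x_k=x(v_k)$. Let $A_n=\int_0^1z^n\prod_{l\ne i,j}(1+x_lz)\,dz$. Then $1/v_i=A_0+A_1x_j$ and $1/v_j=A_0+A_1x_i$, so
$$(x_i+s)(A_0+A_1x_j-\alpha)=\beta\le(x_j+s)(A_0+A_1x_i-\alpha).$$
This simplifies to $\alpha\ge A_0-sA_1\ge\int_0^1(1-sz)\,dz=1-s/2$.

Conversely, suppose that $\alpha\ge1-s/2$. We have $x(1)>0$ and $\beta=(x(1)+s)(1-\alpha)$. For $w=1/(1+x(1)/2)$,
$$s(1/w-\alpha)-\beta=x(1)\,(\alpha-1+s/2)\ge0 .$$
Hence, $x(w)=0$, and $(1,w,\dots,w)$ is an asymmetric solution. ∎

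### H. Proof of Theorem 5

We reduce from PARTITION, which is NP-complete [8]. Given positive integers $u_1,\dots,u_n$ with $n\ge2$, it asks whether $\sum_i\pm u_i=0$ for some choice of signs.

**Step 1: A zero-sum problem.** Let $K=n+1$, $W=1+K\max_iu_i$, and
$$\mathcal A=\{W^i\pm u_i:1\le i\le n\}\cup\Big\{-\sum\nolimits_{i=1}^nW^i\Big\}.$$
Consider a nonempty multiset of at most $K$ elements of $\mathcal A$, with multiplicities $c_i^\pm$ and $c_0$. Its sum is
$$\sum\nolimits_i(c_i^+-c_i^-)u_i+\sum\nolimits_i(c_i^++c_i^--c_0)W^i.$$
The first sum and the coefficients of the powers $W^i$ are smaller than $W$ in absolute value. Hence, the total is zero exactly when they all vanish. This forces $c_i^++c_i^-=c_0=1$.

Therefore, a zero-sum multiset exists exactly for the yes-instances, and it always consists of $K$ distinct elements.

**Step 2: The auction.** We have $\kappa=1/(2K)$. Let
$$C=1-\kappa,\quad\gamma=\frac{\kappa}{2(1-\kappa)},\quad\rho=\frac1{10K},\quad Z=1+\max_{\alpha\in\mathcal A}|\alpha|,\quad\varepsilon=\frac{\rho}{16K^4Z^2}.$$
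Let $\mathcal A'=\{\alpha-\rho\operatorname{sgn}\alpha:\alpha\in\mathcal A\}$ and
$$g(a)=-\tfrac12\operatorname{sgn}(a)\min\{|a|,\ \operatorname{dist}(a,\mathcal A')-\rho\}.$$
The function $g$ is continuous and piecewise linear, with $O(n)$ pieces and slopes $\pm1/2$. It has the following properties.

- (i) $g(a)\le\rho/2$ for $a\ge0$, $g(a)\ge-\rho/2$ for $a\le0$, and $g(-Z)\ge1/2$.
- (ii) If $|g(a)|\le2\rho$, then $a$ is within $6\rho$ of $\mathcal A\cup\{0\}$.
- (iii) $g(a)=-a/2$ for $|a|\le6\rho$, and $g(\alpha+d)=-d/2$ for $\alpha\in\mathcal A$ and $|d|\le\rho$.

The function $\tau(a)=g(a)-a+(K-1)Z$ is strictly decreasing. We define $F$ by
$$F\big(1-\gamma\varepsilon\tau(a)\big)=\varepsilon(a+Z),\qquad -Z\le a\le KZ.$$
The argument of $F$ runs from a point $r_{\min}\in(C,1)$ to a point in $(1,2)$. We extend $F$ linearly to $F(2)=1$, and set $r_{\max}=2$.

The density is positive and piecewise constant, and it is computable in polynomial time. Since $C<r_{\min}$, every BNE is a threshold equilibrium.

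**Step 3: The equilibrium equations.** The thresholds in Lemma 1 are at most $1$. Hence, we can write $p_j\triangleq1-q_j=\varepsilon(a_j+Z)$ with $a_j\in[-Z,KZ]$. For any such vector, APO $k$'s best response threshold is $t_k=1/(1+2\gamma(1-\Gamma))$, where $\Gamma=\Gamma(\boldsymbol q_{-k})$. By (3),
$$-\frac1\gamma\frac{\partial t_k}{\partial p_j}=\frac{t_k^2\,\Gamma^2}{q_j^2}\int_0^12z\prod_{l\ne j,k}(1-z+z/q_l)\,dz .$$

Let $\bar p=\sum_{j\ne k}p_j\le\varepsilon K^2Z\le1/10$. Then $t_k,\Gamma,q_j\in[1-\bar p,1]$, and the integral lies in $[1,(1-\bar p)^{-1}]$. Hence, the right side lies in $[(1-\bar p)^4,(1-\bar p)^{-3}]$, and is within $4\bar p$ of $1$.

We define $e_k$ by
$$t_k=1-\gamma\varepsilon\Big(\sum\nolimits_{j\ne k}(a_j+Z)+e_k\Big).$$
Then $e_k$ is a symmetric function of $\boldsymbol a_{-k}$, the same function for all $k$, and it vanishes when $\bar p=0$. Its partial derivatives are at most $4\varepsilon K^2Z$ in absolute value. Therefore,
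$$|e_k|\le\rho/4,\qquad|e_i-e_j|\le|a_i-a_j|/4.\tag{14}$$
With $X=\sum_ja_j$, the equilibrium conditions $p_k=F(t_k)$ become
$$g(a_k)\le X+e_k,\quad\text{with equality unless }a_k=-Z.\tag{15}$$

**Step 4: An asymmetric BNE gives a yes-instance.** Consider a solution of (15). If $X>\rho$, some $a_k$ is positive, and (15) contradicts (i). If $X<-\rho$, some $a_k$ is negative, and we obtain a contradiction in the same way. Hence, $|X|\le\rho$. By (i), no $a_k$ equals $-Z$, so $|g(a_k)|\le2\rho$ for all $k$.

By (ii), each $a_k$ is within $6\rho$ of an integer $\alpha_k\in\mathcal A\cup\{0\}$. Since $|\sum_k\alpha_k|\le(6K+1)\rho<1$, these integers sum to zero.

If they are all zero, then (iii), (14), and (15) give $|a_i-a_j|/2\le|a_i-a_j|/4$, and the BNE is symmetric. Otherwise, Step 1 shows that we have a yes-instance and that the $K$ thresholds are distinct.

**Step 5: A yes-instance gives an asymmetric BNE.** Let $\alpha_1,\dots,\alpha_K\in\mathcal A$ sum to zero, and put $a_k=\alpha_k+d_k$ with $|d_k|\le\rho$. By (iii), condition (15) becomes $-d_k/2=\sum_jd_j+e_k$ for all $k$. This is equivalent to
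$$d_k=-2e_k+\frac4{2K+1}\sum\nolimits_je_j,\qquad k=1,\dots,K.$$
By (14), the right side is a continuous map of $[-\rho,\rho]^K$ into itself. A Brouwer fixed point gives an asymmetric BNE.

Together with Theorem 2, this shows that there is more than one BNE exactly for the yes-instances. The last claim of the theorem follows from Step 4 and the yes-instance $(1,\dots,1,n-1)$. ∎

### I. Proof of Theorem 6

At $C=r_{\min}$, we have $t=t^*\in(r_{\min},r_{\max})$. The function $S$ is continuously differentiable near $t$, and on each side of $r_{\min}$. We apply the implicit function theorem to the logarithm of (6), separately on the two sides. This gives the one-sided derivatives
$$t'_\pm=\frac{1+\nu(t-C)\lambda_\pm}{C/t+\nu(t-C)\lambda(t)},\qquad\lambda_-=0,\quad\lambda_+=f(r_{\min}),$$
where $\nu>0$ is as in (13) with $y=1/S(t)$. Hence, $t'_+>t'_->0$.

The last term of (10) has the derivative $\Pr(r_{(2)}\le C)$, which is zero at $r_{\min}$. Therefore,
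$$\bar\Pi'_\pm(r_{\min})=KS(t)^{K-1}f(t)\big[(V-r_{\min})\,t'_\pm-G\big],\qquad G\triangleq\frac{1-S(t)^K}{KS(t)^{K-1}f(t)}>0 .$$
The quantities $t$, $t'_\pm$, and $G$ do not depend on $R_{\rm LTE}$. Whenever
$$r_{\min}+\frac G{t'_+}<(1-\delta)R_{\rm LTE}<r_{\min}+\frac G{t'_-},$$
the left derivative is negative and the right derivative is positive. Hence, $r_{\min}$ is a strict local minimum. Since $R_{\rm LTE}>r_{\min}$ here, the provider's capacity constraint in [1] is slack near this point. ∎
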